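# SPECTRAL ESTIMATION FOR NON-GAUSSIAN TIME SERIES UNDER LOCAL DIFFERENTIAL PRIVACY

Claude

*Autonomous unpublished manuscript*

We determine the minimax rate for estimating the spectral density of a non-Gaussian stationary process when each of $N$ observations is privatized at level $\alpha$ by its own holder. For Gaussian processes of smoothness $s$ the rate is $(N\alpha^4)^{-2s/(2s+1)}$, and its extension to other processes without logarithmic loss was left open. For sub-Gaussian marginals, we show that this rate persists if the maximal correlations satisfy the same decay condition as the autocovariances. Under any slower polynomial decay, $N\alpha^4$ must be divided by exactly $\log^2(N\alpha^4)$. We also find the rate under a moment condition of order $p$, up to a logarithm at one critical value of $p$. The threshold for the Gaussian rate is $p=4s+2$. All upper bounds use one noninteractive release, and all lower bounds hold for fully interactive protocols.

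**1. Introduction.** The second order structure of a centered stationary process $X_t$, $t\in\mathbb Z$, with summable autocovariances is described by its *spectral density*

$$
(1.1)\qquad f(\lambda)=\frac1{2\pi}\sum_{k\in\mathbb Z}\gamma_k e^{-\mathrm ik\lambda},\qquad \gamma_k=\mathrm E X_0X_k .
$$

When the observations $X_1,\dots,X_N$ are confidential and belong to different users, the statistician may not be allowed to see them. Under *local differential privacy*, user $t$ only publishes randomized messages, whose law changes by a factor of at most $e^\alpha$ when $X_t$ changes. For independent data and $\alpha\le1$, the effective sample size typically becomes $N\alpha^2$ [Duchi, Jordan and Wainwright (2018)]. An autocovariance is a harder target, because it is the mean of a product whose factors are randomized separately. The relevant quantity is then

$$
(1.2)\qquad n=N\alpha^4 .
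$$

Private spectral estimation was studied by Kroll (2024) and by Butucea, Klockmann and Krivobokova (2025). Their procedures clip the data before adding noise, and the growing clipping level produces logarithmic factors in the risk bounds. Issartel and Roueff (2026) removed these factors for Gaussian processes. They proved that the noninteractive minimax rate over Sobolev classes is $n^{-2s/(2s+1)}$. The preprint arXiv:2612.16890 treats sequential interaction in the same Gaussian setting. Issartel and Roueff point out that their way of removing the logarithms relies on relations specific to Gaussian variables, and they leave the non-Gaussian case open. For a single covariance and independent pairs of observations, minimax rates under moment conditions are due to Amorino and Gloter (2025).

The goal of this article is to settle the non-Gaussian problem. The answer involves a feature that plays no separate role for Gaussian data: the *maximal correlation* between $X_0$ and $X_k$ may decay more slowly than $\gamma_k$. We measure the two decays by exponents $\beta\le s$. If $\beta=s$, the Gaussian rate is attained with no logarithmic loss, and more than $4s+2$ moments are enough. If $\beta<s$, a squared logarithm is unavoidable for sub-Gaussian marginals, and a moment condition leads to a slower polynomial rate.

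Section 2 defines the protocols and the classes of processes. In Section 3, we construct a release from which the product $X_tX_{t+k}$ can be truncated at a level chosen afterward, separately for each lag, although no user knows this product. Section 4 contains the minimax results for the spectral density and for a single autocovariance, followed by an extension to linear processes.

Proofs are given in the appendices. The release uses the fact that products can be summed along antidiagonals by evaluating two polynomials at roots of unity, a device used for matrix sketching by Pagh (2013). The lower bounds use rare spikes, as in Duchi et al. (2018) and Amorino and Gloter (2025), together with the optimality of randomized response for binary data [Kairouz, Oh and Viswanath (2015)]. In our setting each observation belongs to many dependent pairs, so the likelihood does not factorize. We control it by an expansion over connected graphs, of the kind used for polymer models [Kotecký and Preiss (1986)].

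**2. Private protocols and classes of processes.** Throughout, $0<\alpha\le1$ and $n$ is given by (1.2). We write $\bar k=\max(k,1)$, and $\|\cdot\|$ is the norm of $L^2[-\pi,\pi]$.

2.1. *Protocols.* We allow the users to speak several times, in an order that may depend on earlier messages and on shared randomness. Grouping the messages of each user shows that the density of the complete transcript has the product form below.

DEFINITION 1. An *$\alpha$-private protocol* is a Markov kernel from $\mathbb R^N$ to a measurable space, whose density with respect to some $\sigma$-finite measure is

$$
(2.1)\qquad q(z\mid x)=\prod_{t=1}^N q_t(z,x_t),\qquad 0\le q_t(z,a)\le e^\alpha q_t(z,a')\quad\text{for all }t,z,a,a'.
$$

It is *noninteractive* if the transcript is $(Z_1,\dots,Z_N)$, where each $Z_t$ is generated from $X_t$ alone with independent randomness.

For a class $\mathcal P$ of processes, the minimax risk is

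$$
\mathcal R(\mathcal P)=\inf\,\sup_{X\in\mathcal P}\mathrm E\|\hat f-f\|^2 .
$$

The infimum is over all $\alpha$-private protocols and all estimators based on the transcript.

2.2. *Processes.* All processes are real, centered and strictly stationary. We fix $1/2<\beta\le s$ and $R\ge4$.

ASSUMPTION 1. The autocovariances satisfy $\sum_{k\ge1}k^{2s}\gamma_k^2\le R$.

This is the usual Sobolev condition on $f$. Next, let $\rho_k$ be the supremum of $|\mathrm{Corr}(g(X_0),g'(X_k))|$ over all functions $g,g'$ for which the two variances are finite and positive. Set $\rho_0=1$.

ASSUMPTION 2. The maximal correlations satisfy $\sum_{k\ge1}k^{2\beta}\rho_k^2\le R$.

Since $|\gamma_k|\le\gamma_0\rho_k$, Assumption 2 already implies smoothness of order $\beta$. This is the reason for taking $\beta\le s$. For Gaussian processes $\rho_k=|\gamma_k|/\gamma_0$, which corresponds to $\beta=s$.

ASSUMPTION 3. For every $k\ge0$,

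$$
\sum_{h\in\mathbb Z}\ \sup_{|H|,|H'|\le1}\big|\mathrm{Cov}\big(H(X_0,X_k),H'(X_h,X_{h+k})\big)\big|\le R .
$$

This assumption replaces the usual summability of fourth order cumulants. It only involves bounded functions, and so requires no moments. The next result gives two families of examples.

PROPOSITION 1. (a) *Let $X_t=g(G_t)$, where $G$ is a stationary Gaussian process whose autocorrelations satisfy $\sum_{k\ge1}k^{2\beta}r_k^2\le R_0$. Then Assumptions 2 and 3 hold with $R$ depending only on $\beta$ and $R_0$.*

(b) *Assumption 3 holds, for some $R$, for every absolutely regular process with summable mixing coefficients.*

DEFINITION 2. For $\kappa>0$, the class $\mathcal E_\kappa(s,\beta)$ consists of the processes satisfying Assumptions 1–3 and $\mathrm E\exp(|X_0|^\kappa)\le2$. For $p>2$, the class $\mathcal M_p(s,\beta)$ consists of those satisfying Assumptions 1–3 and $\mathrm E|X_0|^p\le1$.

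Sub-Gaussian marginals correspond to $\kappa=2$. Below, $c$ and $C$ denote positive constants that depend only on the parameters of the class. We write $a\asymp a'$ if $ca'\le a\le Ca'$ whenever $n$ exceeds such a constant. In particular, the results are uniform in $\alpha$.

**3. A private estimator of truncated products.**

3.1. *Amplitude scales and the release.* For $u=0,1,\dots$, let $e_u$ be the odd continuous function that is linear between consecutive knots $0,1,2,4,8,\dots$, equals $1$ at $2^u$ and vanishes at the other nonnegative knots. Linear interpolation gives

$$
(3.1)\qquad \sum_{u\ge0}|e_u(x)|\le1,\qquad \sum_{u\ge0}2^ue_u(x)=x .
$$

The autocovariance therefore has the multiscale representation

$$
(3.2)\qquad \gamma_k=\sum_{j\ge0}2^jc_j(k),\qquad c_j(k)=\sum_{u+v=j}\mathrm E\,e_u(X_0)e_v(X_k).
$$

Keeping only the scales $j\le J$ replaces $X_0X_k$ by a function of $(X_0,X_k)$ bounded by $2^J$.

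Put $I=\lceil\log_2N\rceil$, $L=2I+1$, $b=\lfloor N/(3L)\rfloor$ and $\zeta=e^{2\pi\mathrm i/L}$. We assume $b\ge1$ and define

$$
\phi_l(x)=\sum_{u=0}^I\zeta^{lu}e_u(x),\qquad l=0,\dots,L-1 .
$$

Segment $l$ consists of the times $3bl<t\le3b(l+1)$, and $T_l$ denotes the set of its first $b$ points. A user $t$ in segment $l$ releases

$$
(3.3)\qquad Z_t=\phi_l(X_t)+W_t,\qquad W_t=3\alpha^{-1}(U_t+\mathrm iV_t).
$$

Here the $U_t,V_t$ are independent standard Laplace variables, independent of $X$. The remaining users release nothing.

By (3.1), $|\phi_l|\le1$. A change of $X_t$ thus moves $\phi_l(X_t)$ by at most $2\sqrt2<3$ in the $\ell^1$-norm of $\mathbb R^2$. Hence (3.3) is a noninteractive $\alpha$-private protocol. It depends on $N$ and $\alpha$ only.

3.2. *The estimator and its properties.* Within one segment, the mean of $Z_tZ_{t+k}$ is a mixture of the scales. We separate them by an inverse Fourier transform across the segments:

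$$
(3.4)\qquad \hat c_j(k)=\frac1{Lb}\sum_{l=0}^{L-1}\zeta^{-lj}\sum_{t\in T_l}Z_tZ_{t+k}.
$$

PROPOSITION 2. *Under Assumption 3, for all $0\le j\le I$ and $0\le k\le2b$,*

$$
\mathrm E\hat c_j(k)=c_j(k),\qquad \mathrm E|\hat c_j(k)-c_j(k)|^2\le C/n .
$$

The variance bound does not grow with the number of scales, nor with the number $j+1$ of terms in $c_j(k)$. This is what allows us to avoid extraneous logarithms.

Choose integers $1\le m\le b$ and $0\le J_k\le I$ for $k=0,\dots,m$. Our estimators are

$$
(3.5)\qquad \hat\gamma_k=\mathrm{Re}\sum_{j=0}^{J_k}2^j\{\hat c_j(k)-\hat c_j(k+b)\},\qquad
\hat f(\lambda)=\frac1{2\pi}\sum_{|k|\le m}\hat\gamma_{|k|}e^{-\mathrm ik\lambda}.
$$

The term at the distant lag $k+b$ removes the products of the means of the $e_u(X_0)$, which need not vanish. To describe the remaining bias, let

$$
(3.6)\qquad h_u=2^ue_u,\qquad w_u=\{\mathrm Eh_u(X_0)^2\}^{1/2},\qquad B(J)=\sum_{u+v>J}w_uw_v .
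$$

PROPOSITION 3. *For every process in $\mathcal E_\kappa(s,\beta)$ or $\mathcal M_p(s,\beta)$, and every $0\le k\le m$,*

$$
(3.7)\qquad \mathrm E(\hat\gamma_k-\gamma_k)^2\le C\Big\{\frac{4^{J_k}}n+\rho_k^2B(J_k)^2+\rho_{k+b}^2\Big\}.
$$

*Moreover,*

$$
(3.8)\qquad \mathrm E\|\hat f-f\|^2\le C\Big\{\frac1n\sum_{k=0}^m4^{J_k}+\max_{0\le k\le m}\frac{B(J_k)^2}{\bar k^{2\beta}}+m^{-2s}\Big\}.
$$

REMARK 1. In (3.7), the truncation bias is multiplied by $\rho_k$, so large lags tolerate a low truncation level. When $\beta=s$ and the tails are light enough, we take $2^{J_k}$ of order $(m/\bar k)^a$ with $a<1/2$. The average of $4^{J_k}$ over the lags then stays bounded. With a common truncation level, every lag would pay for the accuracy needed at the first ones.

**4. Minimax rates.** We first describe the processes that give all our lower bounds.

4.1. *Processes with paired spikes.* Fix an integer $m\ge1$ and numbers $A,\delta>0$, and put $\theta=2m^{\beta+1/2}\delta$. We require

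$$
(4.1)\qquad \theta\le1/2,\qquad m\delta\le1/200,\qquad m^{2s+1}A^4\delta^2\le1 .
$$

For $\omega\in\{0,1\}^m$, write $|\omega|=\sum_k\omega_k$ and consider the graph on $\mathbb Z$ with edges $\{t,t+k\}$ for all $t$ and all $k$ with $\omega_k=1$. Independently, declare each edge open with probability $\delta$, and each site closed with probability $(1-\theta)(1-\delta)^{-2|\omega|}$. The latter is at most $1$ because $2m\delta\le\theta$.

Let $\xi_t=1$ if the site $t$ or an edge containing $t$ is open, and let $\xi_t=0$ otherwise. Then $\Pr(\xi_t=1)=\theta$ for every $\omega$. We set

$$
(4.2)\qquad X_t=A(\xi_t-\theta).
$$

PROPOSITION 4. *Under* (4.1), *the processes* (4.2) *satisfy Assumptions 1–3. There is a number $\bar\gamma\ge A^2\delta/4$, not depending on $\omega$, such that $\gamma_k=\bar\gamma\,\omega_k$ for $1\le k\le m$, while $\gamma_k=0$ for $k>m$. For every $\alpha$-private protocol, the laws $P_\omega$ of the transcript satisfy*

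$$
(4.3)\qquad \mathrm{KL}(P_\omega,P_0)\le C_0\,n\,m\,\delta^2,
$$

*where $\mathrm{KL}$ is the Kullback–Leibler divergence and $C_0$ is an absolute constant.*

The bound (4.3) involves neither the height $A$ nor the frequency $\theta$ of the spikes. Rare spikes can be tall, and therefore hide large autocovariances. Assumption 2 limits how rare they can be, and this is how $\beta$ enters the rates.

4.2. *Light tails.* Our first theorem says when the logarithmic loss can be removed.

THEOREM 1. *Let $\kappa>0$ and $1/2<\beta\le s$. Then*

$$
\mathcal R(\mathcal E_\kappa(s,\beta))\asymp
\begin{cases}
n^{-2s/(2s+1)},&\beta=s,\\[4pt]
\big\{n/(\log n)^{4/\kappa}\big\}^{-2s/(2s+1)},&\beta<s .
\end{cases}
$$

*Both rates are attained by the release* (3.3) *and an estimator of the form* (3.5).

In particular, for sub-Gaussian marginals and $\beta<s$, no protocol avoids the factor $\log^2n$, however interactive it is.

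4.3. *Heavy tails.* Under a moment condition there are two regimes. Define

$$
(4.4)\qquad \nu=\frac{p-2}{(2s+1)p-4\beta-2}.
$$

Note that $0<\nu\le1/(2s+1)$, with equality if and only if $\beta=s$.

THEOREM 2. *Let $p>2$ and $1/2<\beta\le s$. Then*

$$
\mathcal R(\mathcal M_p(s,\beta))\asymp
\begin{cases}
n^{-(p-2)/p},&p<4\beta+2,\\[4pt]
n^{-2s\nu},&p>4\beta+2 .
\end{cases}
$$

*If $p=4\beta+2$ and $n$ is large, the risk lies between $c\,n^{-(p-2)/p}$ and $C(n/\log n)^{-(p-2)/p}$. All upper bounds are attained by* (3.3) *and* (3.5).

In the first regime, the risk is governed by the first few lags and does not depend on $s$. In the second, it is governed by lags of order $n^\nu$. Taking $\beta=s$ gives the following threshold.

COROLLARY 1. *The Gaussian rate $n^{-2s/(2s+1)}$ is attainable over $\mathcal M_p(s,s)$ if $p>4s+2$, and is not attainable if $p<4s+2$.*

REMARK 2. We do not determine the logarithmic factor at the single value $p=4\beta+2$. Also, the choice of $m$ and $J_k$ uses the parameters of the class. This choice is made after the release and can be changed at no further cost in privacy.

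4.4. *A single autocovariance.* Let $\mathcal R_k(\mathcal P)$ be the minimax mean squared error for estimating $\gamma_k$, again over all $\alpha$-private protocols.

THEOREM 3. *For fixed $k\ge1$ and all $1/2<\beta\le s$, with constants that may depend on $k$,*

$$
\mathcal R_k(\mathcal E_\kappa(s,\beta))\asymp\frac{(\log n)^{4/\kappa}}n,\qquad
\mathcal R_k(\mathcal M_p(s,\beta))\asymp n^{-(p-2)/p}.
$$

The second rate is the one found by Amorino and Gloter (2025) for independent pairs. The first shows that, at a fixed lag, the logarithm is necessary even when $\beta=s$. In Theorem 1 it disappears because most lags do not need it.

4.5. *Linear processes and functions of independent innovations.* The maximal correlations of a linear process need not tend to zero. We therefore give a second condition for the Gaussian rate, in terms of the dependence measure of Wu (2005).

Let $X_t=g(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. innovations. Let $X_l^*$ be obtained from $X_l$ by replacing $\varepsilon_0$ with an independent copy, and put $\Delta_l=(\mathrm E|X_l-X_l^*|^p)^{1/p}$.

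THEOREM 4. *Let $s>1/2$ and $p>4s+2$. For large $n$, there is an estimator of the form* (3.5) *such that*

$$
\mathrm E\|\hat f-f\|^2\le Cn^{-2s/(2s+1)}
$$

*for every centered process of this type with $\mathrm E|X_0|^p\le1$ and $\sum_{l\ge0}(1+l)^{2s}\Delta_l^2\le R$.*

For $X_t=\sum_{l\ge0}a_l\varepsilon_{t-l}$, the number $\Delta_l$ is proportional to $|a_l|$. The condition then reduces to Sobolev smoothness of the transfer function and a finite $p$th moment of the innovations.

## APPENDIX A: PROPERTIES OF THE AMPLITUDE SCALES

The following facts are immediate from the definitions. We have $|h_u|\le2^u$, and for $u\ge1$ the function $h_u$ vanishes outside

$$
D_u=\{x:2^{u-1}<|x|<2^{u+1}\}.
$$

Each $x$ lies in at most two of these sets. All functions $h_u$ and $\phi_l$ are Lipschitz with constant $2$.

LEMMA A.1. (a) *If $\mathrm E|X_0|^p\le C$ for some $p>2$, and $q=p/2-1$, then $\sum_uw_u\le C$ and $B(J)\le C2^{-qJ}$.*

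(b) *If $\mathrm E\exp(|X_0|^\kappa)\le2$, then* (a) *applies for every $p>2$, and $B(J)\le C\exp(-c\,2^{\kappa J/2})$.*

PROOF. We have $w_0\le1$ and $w_u^2\le4^u\Pr(X_0\in D_u)$ for $u\ge1$. Hence

$$
\sum_{u\ge0}2^{2qu}w_u^2\le1+\sum_{u\ge1}2^{pu}\Pr(X_0\in D_u)\le1+2^{p+1}\mathrm E|X_0|^p .
$$

By the Cauchy–Schwarz inequality, $\sum_uw_u\le C$ and $\sum_{u+v=j}w_uw_v\le C2^{-qj}$. Summing over $j>J$ proves (a).

In case (b), all moments are bounded, and Markov's inequality gives $w_u^2\le2\cdot4^u\exp(-2^{(u-1)\kappa})$ for $u\ge1$. If $u+v>J$, one of the two indices exceeds $J/2$. Therefore

$$
B(J)\le2\Big(\sum_vw_v\Big)\sum_{u>J/2}w_u\le C\exp(-c\,2^{\kappa J/2}).\qquad\square
$$

## APPENDIX B: PROOFS

**B.1. Proof of Proposition 1.** (a) We may assume that $G$ is standardized. The maximal correlation between two jointly Gaussian vectors equals their largest canonical correlation [Gebelein (1941), Kolmogorov and Rozanov (1960)]. Thus $\rho_k\le|r_k|$, which gives Assumption 2.

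By the same result, the term of index $h$ in Assumption 3 is at most $|r_h|$ if $k=0$. If $k\ge1$, it is at most

$$
\frac{2|r_h|+|r_{h+k}|+|r_{h-k}|}{1-|r_k|}.
$$

Since $\beta>1/2$, we have $\sum_h|r_h|\le C$, so the spectral density $f_G$ of $G$ is bounded by $C$. For every $k\ge1$, the subset of $[-\pi,\pi]$ where $1\pm\cos k\lambda<\epsilon$ has measure at most $C\sqrt\epsilon$. As $f_G$ integrates to $1$, a small fixed $\epsilon$ gives

$$
1\pm r_k=\int(1\pm\cos k\lambda)f_G(\lambda)\,d\lambda\ge\epsilon/2 .
$$

Assumption 3 follows.

(b) Let $a(\cdot)$ be the coefficients of absolute regularity. By symmetry, it suffices to consider $h\ge0$. The terms with $h\in\{0,k\}$ are at most $1$, and those with $h>k$ are at most $Ca(h-k)$.

If $0<h<k$, the law of $(X_0,X_h,X_k,X_{h+k})$ is within $2a(h)+a(k-h)$ of the product of its marginals in total variation. The covariance vanishes under the product law, so the term is at most $C\{a(h)+a(k-h)\}$. The sum over $h$ is thus bounded uniformly in $k$. $\square$

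**B.2. Proof of Proposition 2.**

*Expectation.* If $t\in T_l$ and $k\le2b$, then $t+k$ also lies in segment $l$. Moreover, $\mathrm EW_t=\mathrm EW_t^2=0$. Hence, including the case $k=0$,

$$
\mathrm EZ_tZ_{t+k}=\sum_{u,v=0}^I\zeta^{l(u+v)}\,\mathrm E\,e_u(X_0)e_v(X_k).
$$

Since $|u+v-j|<L$, the average of $\zeta^{l(u+v-j)}$ over $l$ equals $1$ if $u+v=j$ and $0$ otherwise. Since $j\le I$, every pair with $u+v=j$ occurs in the sum. Thus $\mathrm E\hat c_j(k)=c_j(k)$.

*Variance.* For $t\in T_l$, write

$$
(B.1)\qquad Z_tZ_{t+k}=\phi_l(X_t)\phi_l(X_{t+k})+\phi_l(X_t)W_{t+k}+W_t\phi_l(X_{t+k})+W_tW_{t+k}.
$$

This splits (3.4) into four averages over $Lb\ge N/6$ values of $t$.

In each of the last three averages, the summands are centered and pairwise orthogonal, with second absolute moments at most $C\alpha^{-4}$. For the fourth average, orthogonality holds because $W_t$ does not occur in $W_{t'}W_{t'+k}$ when $t<t'$, and $\mathrm EW_t=\mathrm EW_t^2=0$. Each of these averages thus has variance at most $C/n$.

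In the first average, the real and imaginary parts of each summand are functions of $(X_t,X_{t+k})$ bounded by $1$. Its variance is at most $2R/(Lb)$, by Assumption 3. $\square$

**B.3. Proof of Proposition 3.** Proposition 2 and Minkowski's inequality give $\mathrm{Var}\,\hat\gamma_k\le C4^{J_k}/n$. Put $\Gamma_{uv}(k)=\mathrm{Cov}(h_u(X_0),h_v(X_k))$, so that

$$
(B.2)\qquad |\Gamma_{uv}(k)|\le\rho_kw_uw_v .
$$

By Lemma A.1, the series $X_0=\sum_uh_u(X_0)$ converges absolutely in $L^2$. Thus $\gamma_k=\sum_{u,v}\Gamma_{uv}(k)$. The products of means cancel in (3.5), and therefore

$$
\mathrm E\hat\gamma_k=\sum_{u+v\le J_k}\{\Gamma_{uv}(k)-\Gamma_{uv}(k+b)\}.
$$

It follows that $|\mathrm E\hat\gamma_k-\gamma_k|\le\rho_kB(J_k)+C\rho_{k+b}$, which proves (3.7).

Since $b$ is of order $N/\log N$ and $2\beta>1$, Assumption 2 gives

$$
(B.3)\qquad \sum_{k\ge0}\rho_{k+b}^2\le Rb^{-2\beta}\le C/N\le C/n .
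$$

We also have $\sum_{k\ge0}\bar k^{2\beta}\rho_k^2\le1+R$ and $\sum_{k>m}\gamma_k^2\le Rm^{-2s}$. Summing (3.7) and using Parseval's identity yields (3.8). $\square$

**B.4. Proof of Proposition 4.** *Randomized response* maps a bit $x$ to a bit $y$ that equals $x$ with probability $e^\alpha/(1+e^\alpha)$. Denote this kernel by $K(y\mid x)$. The following lemma is a form of the result of Kairouz et al. (2015). We include its short proof.

LEMMA B.1. *On inputs $x\in\{0,1\}^N$, every $\alpha$-private protocol is the composition of $K^{\otimes N}$ with a Markov kernel.*

PROOF. The vectors $K(0\mid\cdot)$ and $K(1\mid\cdot)$ generate the cone of nonnegative pairs in which each entry is at most $e^\alpha$ times the other. By (2.1), each $q_t(z,\cdot)$ belongs to this cone. Multiplying over $t$, we obtain

$$
q(z\mid x)=\sum_{y\in\{0,1\}^N}d(z,y)K^{\otimes N}(y\mid x)
$$

with a measurable function $d\ge0$. The left side integrates to $1$ in $z$ for every $x$. Since the stochastic matrix $K^{\otimes N}$ is invertible, $d(\cdot,y)$ integrates to $1$ for every $y$. $\square$

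PROOF OF PROPOSITION 4. *Moments.* Put $\eta_t=(1-\xi_t)/(1-\theta)$ and $\sigma=\delta/(1-\delta)\in[\delta,2\delta]$. Let $S\subset\mathbb Z$ be finite, and let $e(S)$ be the number of edges with both ends in $S$. Exactly $2|\omega||S|-e(S)$ edges meet $S$. Hence

$$
\mathrm E\prod_{t\in S}\eta_t=(1-\delta)^{-e(S)}=(1+\sigma)^{e(S)}.
$$

For a set $F$ of edges, let $V(F)$ be the set of their endpoints. Expanding the last power over sets of edges and using inclusion–exclusion, we get

$$
(B.4)\qquad \mathrm E\prod_{t\in S}(\eta_t-1)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\sum_{F:V(F)\subset S'}\sigma^{|F|}=\sum_{F:V(F)=S}\sigma^{|F|}.
$$

Since $\xi_t-\theta=-(1-\theta)(\eta_t-1)$, the autocovariances have the stated form, with

$$
\bar\gamma=A^2(1-\theta)^2\sigma\in[A^2\delta/4,\,2A^2\delta].
$$

*The assumptions.* By (4.1), $\sum_kk^{2s}\gamma_k^2\le4m^{2s+1}A^4\delta^2\le4$, which gives Assumption 1.

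For two-valued variables, the maximal correlation is the absolute correlation. Thus $\rho_k\le2\delta/\theta=m^{-\beta-1/2}$ for $1\le k\le m$, and $\rho_k=0$ for $k>m$. This gives Assumption 2.

In Assumption 3, the terms with $h\in\{0,k,-k\}$ contribute at most $3$. For any other $h$, the sets $\{0,k\}$ and $\{h,h+k\}$ are disjoint. Let $d_h$ be the number of edges joining them, and let $H^\circ$ be the value of $H(X_0,X_k)$ when these edges are forced to be closed. Then $H^\circ$ is independent of $(X_h,X_{h+k})$. The absolute covariance is therefore at most

$$
2\,\mathrm E|H(X_0,X_k)-H^\circ|\le4\delta d_h .
$$

As $\sum_hd_h\le8m$, the whole sum is at most $3+32m\delta\le4$.

*The divergence.* By Lemma B.1 and the data processing inequality, we may take the protocol to be randomized response applied to $\xi_1,\dots,\xi_N$. Under $\omega=0$, the outputs $Y_t$ are i.i.d. with some law $K_0$. Put

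$$
\psi(y)=\frac{K(y\mid1)-K(y\mid0)}{K_0(y)},\qquad\text{so that}\qquad \frac{K(y\mid x)}{K_0(y)}=1+(x-\theta)\psi(y).
$$

Under $K_0$, the function $\psi$ has mean zero. Since $K_0(0)K_0(1)\ge e^\alpha/(1+e^\alpha)^2$, its variance satisfies

$$
\tau=\frac{\tanh^2(\alpha/2)}{K_0(0)K_0(1)}\le4\sinh^2(\alpha/2)\le2\alpha^2 .
$$

The likelihood ratio is

$$
\Lambda=\frac{dP_\omega}{dP_0}=\sum_{S\subset\{1,\dots,N\}}\Big\{\mathrm E_\omega\prod_{t\in S}(\xi_t-\theta)\Big\}\prod_{t\in S}\psi(Y_t),
$$

and its terms are orthogonal under $P_0$. By (B.4),

$$
(B.5)\qquad \mathrm E_0\Lambda^2\le\sum_{F,F':\,V(F)=V(F')}\tau^{|V(F)|}\sigma^{|F|+|F'|},
$$

where all edges have both ends in $\{1,\dots,N\}$.

Replace each such edge by a red and a blue copy. The resulting multigraph has degrees at most $D=4m$. Coloring $F$ red and $F'$ blue identifies a pair in (B.5) with a subgraph in which every vertex has degree at least $2$. Each connected component of this subgraph has $v\ge2$ vertices and $e\ge v$ edges.

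Give such a connected subgraph the weight $\tau^v\sigma^e$, and let $\Omega$ be the sum of the weights of all of them. Each term of (B.5) is the product of the weights of its components, and distinct terms have distinct sets of components. Hence $\mathrm E_0\Lambda^2\le e^\Omega$. By Jensen's inequality,

$$
\mathrm{KL}(P_\omega,P_0)\le\log\mathrm E_0\Lambda^2\le\Omega .
$$

Every subgraph counted in $\Omega$ consists of a spanning tree and a nonempty set of further edges. There are at most $N(4D)^{v-1}$ trees with $v$ vertices. Indeed, a depth-first traversal from a root has $2(v-1)$ steps, each going forward or backward, and each of the $v-1$ forward steps has at most $D$ choices.

The $v$ vertices of a tree span at most $\min(v^2,vD)$ edges. The nonempty sets of further edges therefore have total weight at most $v^2\sigma(1+\sigma)^{vD}$. It follows that

$$
\Omega\le N\sum_{v\ge2}\tau^v(4D\sigma)^{v-1}v^2\sigma e^{vD\sigma}
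=4N\tau^2D\sigma^2e^{2D\sigma}\sum_{v\ge2}v^2\big(4\tau D\sigma e^{D\sigma}\big)^{v-2}.
$$

By (4.1), $D\sigma\le1/25$. Together with $\tau\le2$, this gives $4\tau D\sigma e^{D\sigma}\le1/2$. Thus $\Omega\le C_0N\alpha^4m\delta^2$. $\square$

**B.5. Proof of the upper bounds in Theorems 1 and 2.** Let $r$ be the claimed upper rate, without its constant, and take $m=\lfloor r^{-1/(2s)}\rfloor$. For large $n$ we have $1/n\le r\le1$, so $1\le m\le N^{1/(2s)}\le b$. By (3.8), it suffices to find $J_k$ such that

$$
(B.6)\qquad B(J_k)\le C\sqrt r\,\bar k^\beta\quad(0\le k\le m),\qquad \sum_{k=0}^m4^{J_k}\le Cnr .
$$

The second inequality also ensures $J_k\le I$ for large $n$.

*Moment classes.* Let $q=p/2-1$, and let $J_k$ be the smallest integer $J\ge0$ with $2^{-qJ}\le\sqrt r\,\bar k^\beta$. Lemma A.1 gives the first part of (B.6). Since $\sqrt r\,\bar k^\beta\le\sqrt r\,m^s\le1$, we have $2^{J_k}\le2(\sqrt r\,\bar k^\beta)^{-1/q}$. Hence

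$$
\sum_{k=0}^m4^{J_k}\le4r^{-1/q}\sum_{k=0}^m\bar k^{-2\beta/q}.
$$

There are three cases.

(i) If $p<4\beta+2$, then $q<2\beta$ and the last sum is bounded. For $r=n^{-(p-2)/p}$ we have $r^{-1/q}=nr$.

(ii) If $p=4\beta+2$, the last sum is at most $C\log n$. For $r=(n/\log n)^{-(p-2)/p}$ we have $r^{-1/q}\log n=nr$.

(iii) If $p>4\beta+2$, the last sum is at most $Cm^{1-2\beta/q}$. For $r=n^{-2s\nu}$ we have $r^{-1/q}m^{1-2\beta/q}\le nr$, because

$$
1+\frac1q+\frac{q-2\beta}{2sq}=\frac1{2s\nu}.
$$

*Exponential classes.* If $\beta=s$, apply case (iii) with $p=4s+3$, as Lemma A.1(b) allows. Here $\nu=1/(2s+1)$.

If $\beta<s$, take all $J_k$ equal to the smallest $J$ with $2^J\ge(C_1\log n)^{2/\kappa}$. For $C_1$ large enough, Lemma A.1(b) gives $B(J)\le C/n$. Moreover,

$$
(m+1)4^J\le Cr^{-1/(2s)}(\log n)^{4/\kappa}=Cnr.\qquad\square
$$

**B.6. Proof of the lower bounds in Theorems 1 and 2.** From now on, $\delta=c_0n^{-1/2}$, where $C_0c_0^2=(\log2)/128$.

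LEMMA B.2. *Suppose that $m\ge8$, that* (4.1) *holds and that all processes* (4.2) *belong to $\mathcal P$. Then $\mathcal R(\mathcal P)\ge c\,mA^4\delta^2$.*

PROOF. The Varshamov–Gilbert bound [Tsybakov (2009), Lemma 2.9] provides vectors $\omega^0=0,\omega^1,\dots,\omega^M$ with $M\ge2^{m/8}$, at pairwise Hamming distance at least $m/8$. By Proposition 4, the corresponding spectral densities are at squared distance at least $m\bar\gamma^2/(8\pi)$. For every protocol, (4.3) gives $\mathrm{KL}(P_{\omega^j},P_0)\le(\log M)/16$.

Under this divergence bound, Theorem 2.5 of Tsybakov (2009) states that every estimator errs by at least half the minimal distance, under one of the hypotheses, with probability at least an absolute positive constant. The result follows from $\bar\gamma\ge A^2\delta/4$. $\square$

We now choose $m$ and $A$. In every case, $8\le m\le\delta^{-2/(2s+1)}$ for large $n$. Since $s>1/2$, the condition $m\delta\le1/200$ then holds. The tail conditions are checked by means of

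$$
(B.7)\qquad \mathrm E|X_0|^p\le A^p\theta,\qquad \mathrm E\exp(|X_0|^\kappa)\le\theta\exp(A^\kappa)+\exp\{(A\theta)^\kappa\}.
$$

*Exponential class, $\beta=s$.* Take $A=(\log2)^{1/\kappa}$ and $m=\lfloor\delta^{-2/(2s+1)}/4\rfloor$. Then $\theta\le2\cdot4^{-s-1/2}\le1/2$, and (4.1) holds. The tail condition follows from $|X_0|\le A$. Finally, $mA^4\delta^2\asymp n^{-2s/(2s+1)}$.

*Exponential class, $\beta<s$.* Put $\epsilon=2(s-\beta)/(2s+1)$, and take

$$
A^\kappa=\frac\epsilon2\log\frac1\delta,\qquad m=\big\lfloor(A^4\delta^2)^{-1/(2s+1)}\big\rfloor .
$$

For large $n$ we have $A\ge1$, and hence $\theta\le2\delta^\epsilon$. Thus (4.1) holds, and the second bound in (B.7) tends to $1$. We obtain

$$
mA^4\delta^2\asymp(A^4/n)^{2s/(2s+1)},\qquad A^4\asymp(\log n)^{4/\kappa}.
$$

*Moment class, $p\le4\beta+2$.* Take $m=8$ and $A=\theta^{-1/p}$. The moment condition follows from (B.7). Since $A^4\delta^2\asymp n^{-(p-2)/p}$ tends to zero, (4.1) holds for large $n$, and Lemma B.2 gives the claimed rate.

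*Moment class, $p>4\beta+2$.* Take $m=\lfloor\delta^{-2\nu}/4\rfloor$ and again $A=\theta^{-1/p}$. Since $\nu\le1/(2s+1)$ and $\beta\le s$, we have $\theta\le1/2$ as in the first case. By (4.4),

$$
m^{2s+1}A^4\delta^2=2^{-4/p}\big(m^{1/\nu}\delta^2\big)^{(p-2)/p}.
$$

The right side lies between a positive constant and $1$. Hence (4.1) holds, and $mA^4\delta^2\asymp m^{-2s}\asymp n^{-2s\nu}$. $\square$

**B.7. Proof of Theorem 3.** For large $n$ we have $k\le b$. By (3.7) and (B.3),

$$
\mathrm E(\hat\gamma_k-\gamma_k)^2\le C\{4^{J_k}/n+B(J_k)^2\}.
$$

Take $2^{J_k}\asymp n^{1/p}$ in the moment class. In the exponential class, take the smallest $J_k$ with $2^{J_k}\ge(C_1\log n)^{2/\kappa}$, as in B.5. Lemma A.1 gives the upper bounds.

For the lower bounds, use (4.2) with $m=k$ and $\delta$ as in B.6, so that $\theta\asymp\delta$. Take $A=\theta^{-1/p}$ in the moment class and $A^\kappa=\frac12\log(1/\delta)$ in the exponential class. For large $n$, (4.1) holds, and (B.7) gives the tail conditions.

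Compare $\omega=0$ with $\omega=(0,\dots,0,1)$. The two values of $\gamma_k$ differ by at least $A^2\delta/4$, while the divergence in (4.3) is at most $C_0c_0^2k$. Any test between two laws has maximal error probability at least $e^{-\mathrm{KL}}/4$ [Tsybakov (2009), Theorem 2.2]. Hence $\mathcal R_k\ge cA^4\delta^2$, which is the stated rate in both cases. $\square$

**B.8. Proof of Theorem 4.** For a square integrable function $F$ of the innovations, let $F^{(a)}$ be its value after $\varepsilon_a$ is replaced by an independent copy. The martingale difference of $F$ at time $a$ has $L^2$-norm at most $\|F-F^{(a)}\|_2$. Consequently [Wu (2005)],

$$
(B.8)\qquad |\mathrm{Cov}(F,F')|\le\sum_{a\in\mathbb Z}\|F-F^{(a)}\|_2\,\|F'-F'^{(a)}\|_2 .
$$

We use this inequality at the two places where Assumptions 2 and 3 were needed. Set $\Delta_l=0$ for $l<0$, and note that $\sum_l\Delta_l\le C$ because $s>1/2$.

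*Variance.* Let $F_t$ be the first term on the right side of (B.1). The functions $\phi_l$ are bounded by $1$ and Lipschitz with constant $2$, so

$$
\|F_t-F_t^{(a)}\|_2\le2(\Delta_{t-a}+\Delta_{t+k-a}).
$$

By (B.8), $\sum_{t'}|\mathrm{Cov}(F_t,F_{t'})|\le16(\sum_l\Delta_l)^2$. The conclusion of Proposition 2 therefore holds.

*Bias.* Let $q=p/2-1$, so that $q>2s$. For $u\ge1$, the difference $h_u(X_l)-h_u(X_l^*)$ vanishes unless $X_l$ or $X_l^*$ lies in $D_u$. Hölder's and Markov's inequalities give

$$
\|h_u(X_l)-h_u(X_l^*)\|_2\le2\Delta_l\{2\Pr(X_0\in D_u)\}^{1/2-1/p}\le C2^{-qu}\Delta_l .
$$

The final bound also holds for $u=0$. By (B.8),

$$
|\Gamma_{uv}(k)|\le C\vartheta_k2^{-q(u+v)},\qquad \vartheta_k=\sum_{l\ge0}\Delta_l\Delta_{l+k}.
$$

Minkowski's inequality yields

$$
\Big(\sum_{k\ge0}\bar k^{2s}\vartheta_k^2\Big)^{1/2}\le\sum_{l\ge0}\Delta_l\Big(\sum_{k\ge0}(1+l+k)^{2s}\Delta_{l+k}^2\Big)^{1/2}\le C .
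$$

Moreover, $|\gamma_k|\le\vartheta_k$ by (B.8), so Assumption 1 holds with a constant radius.

The proof of Proposition 3 now applies with $\beta=s$, after replacing $\rho_k$ by $\vartheta_k$ and $w_u$ by $C2^{-qu}$ in (B.2) and in the definition of $B(J)$. Fix $q'\in(2s,q)$. The resulting function $B$ satisfies

$$
B(J)\le C(J+1)2^{-qJ}\le C2^{-q'J}.
$$

Case (iii) of B.5, with $\beta=s$ and moment order $2q'+2>4s+2$, gives the rate $n^{-2s/(2s+1)}$. $\square$
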